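\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{claim}[lem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\numberwithin{equation}{section}

\title[No coexistence without strict convexity]{No coexistence in the two-type
Richardson model: a short proof without strict convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Amir, Elboim and Kozma that two
Richardson infections on $\ZZ^2$ with unequal rates cannot both grow forever.

The original proof relies on the recently announced strict convexity of the
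limit shape. Ours needs only the classical square-root bounds on passage times.
Strict convexity is replaced by an elementary lemma that works for every norm
on the plane.
\end{abstract}

\maketitle

\section{Introduction}

In the two-type Richardson model of H\"aggstr\"om and Pemantle~\cite{HP98}, two
infections compete for the vertices of $\ZZ^2$. At time $t$ they occupy disjoint
sets $W_t$ and $S_t$, where $W_0=\{0\}$ and $S_0=\{v_0\}$ for some $v_0\neq0$.
All other vertices are healthy. A healthy vertex joins $W_t$ at rate $\lambda_1$
times its number of neighbors in $W_t$, and joins $S_t$ at rate $\lambda_2$ times
its number of neighbors in $S_t$. It then keeps its type forever. Write
$W_\infty$ and $S_\infty$ for the sets eventually occupied, and let
$\mathscr C:=\{|W_\infty|=|S_\infty|=\infty\}$ be the event of coexistence. The
following theorem was conjectured in~\cite{HP98} and is due to Amir, Elboim and
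Kozma~\cite{AEK}.

\begin{thm}\label{thm:main}
If the rates $\lambda_1,\lambda_2>0$ are different, then $\PP(\mathscr C)=0$.
\end{thm}

\begin{remark}
The proof in~\cite{AEK} takes as input the strict convexity of the limit shape of
exponential first-passage percolation (FPP). This is a long-standing conjecture,
a proof of which was announced in the preprint~\cite{OAI}. The authors
of~\cite{AEK} mention a more complicated argument that avoids it, which they leave
to future work. The proof below uses no regularity of the limit shape and no
statement from~\cite{AEK}. Its only inputs from FPP are the estimates
\eqref{eq:alex} and \eqref{eq:conc}. It also does without the comparison of two
competitions by monotonicity, the geometry of boundary arcs and the approximation
of the infected region by a smoother set.
\end{remark}

\subsection{Previous works}

For equal rates, coexistence has positive probability. H\"aggstr\"om and
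Pemantle~\cite{HP98} showed this in the plane, and Garet and Marchand~\cite{GM05}
and Hoffman~\cite{Hof} showed it in all dimensions.

For unequal rates, H\"aggstr\"om and Pemantle~\cite{HP00} excluded coexistence
outside a countable set of ratios $\lambda_1/\lambda_2$. They ran different rates
on the same edge weights and showed that a linear lead lets the strong type
surround the weak one. Garet and Marchand~\cite{GM08} reduced the required lead at
time $t$ to $t^{1/2+o(1)}$. Ahlberg, Deijfen and Hoffman~\cite{ADH} settled a
half-plane version of the problem.

The closest work is~\cite{AEK}, and we take three ideas from it. The first is to
treat separately a strong type that has little room and one that has plenty. The
second is to handle the former case by an adaptive change of speed, in the style
of Mermin and Wagner (see~\cite{Cha} for a non-adaptive use in FPP). The third is
that the last $t^{1/2+o(1)}$ units of growth determine passage times up to an
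error $t^{1/4+o(1)}$.

\subsection{Conventions}

Without loss of generality $\lambda_1=1$ and $\lambda_2=\lambda>1$. As
in~\cite{AEK}, the weak type $W$ is red and the strong type $S$ is blue. We work
at a large scale $n$, and define $\epsilon\in(0,\frac1{10})$ and $K$ by
\[
 1/\lambda=1-10\epsilon,\qquad K:=n^{0.3}.
\]
All statements are for sufficiently large $n$. The symbols $O(\cdot)$ and
$o(\cdot)$ refer to $n\to\infty$ and are uniform in everything except $\lambda$
and $v_0$.

\subsection{Sketch of proof and key propositions}

Build the model from i.i.d.\ $\exp(1)$ edge weights $X_e$, so that red crosses $e$
in time $X_e$ and blue in time $X_e/\lambda$ (see Section~\ref{sec:coupling}). Let
$T(x,y)$ be the least weight of a path from $x$ to $y$, and put
\[
 f(x):=T(0,x).
\]
Blue takes a vertex $x$ exactly when it arrives there before the deadline $f(x)$.
We can therefore forget about red and study a race against $f$.

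Let $\gamma$ be an infinite self-avoiding path from $v_0$. For $z\in\gamma$, let
$\ell(z)$ be the weight of $\gamma$ between $v_0$ and $z$, divided by $\lambda$.
Call $\gamma$ an \emph{escape path} if $\ell(z)<f(z)$ for all $z\in\gamma$. A
vertex $z\in\gamma$ is a \emph{close call} if
\[
 n\le \ell(z)\le 4n\quad\text{and}\quad f(z)\le \ell(z)+K .
\]
Let $G$ be the event that there is an escape path for which the times $\ell(z)$ of
the close calls can be covered by at most $n^{0.69}$ intervals of length $K$. The
total length of these intervals is $o(n)$.

\begin{prop}\label{prop:blue}
As $n\to\infty$, $\ \PP\big(\{|S_\infty|=\infty\}\setminus G\big)\to0$.
\end{prop}

\begin{prop}\label{prop:red}
As $n\to\infty$, $\ \PP\big(\{|W_\infty|=\infty\}\cap G\big)\to0$.
\end{prop}

The sum of these two probabilities bounds $\PP(\mathscr C)$, so
Theorem~\ref{thm:main} follows.

For Proposition~\ref{prop:blue}, proved in Section~\ref{sec:MW}, we slow blue down
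slightly after each close call. Since $K_{3,3}$ is not planar, this affects only
$O(nK)$ edges, and the law of the process barely changes. A path that survives the
slowdown has time to spare when it is run at full speed.

For Proposition~\ref{prop:red}, proved in Section~\ref{sec:escape}, we pick a
vertex of $\gamma$ that is not a close call and after which $\gamma$ moves outward
at speed at most about $1$. From there blue doubles its lead repeatedly, each time
by moving in one of two fixed directions. If both directions were blocked, the
continuation of $\gamma$ would be blocked too.

The first argument needs $K\ll n^{1/3}$ and the second needs $K\gg n^{1/4}$, which
explains the choice of $K$.

\subsection{Open problems}

The case of $\ZZ^d$ with $d\ge3$ is not covered here. We use the plane in two
places: Claim~\ref{claim:count} needs a planar graph, and Lemma~\ref{lem:two}
needs a convex cone to have only two extreme rays.

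\subsection{Attribution and AI statement}

Lemma~\ref{lem:circle} is a version of the encircling argument
of~\cite{HP00,GM08}, proved with a discrete form of the spirals of~\cite{AEK}.
Lemma~\ref{lem:race}(b) sharpens a standard comparison with FPP that appears
in~\cite{GM08,AEK}. The choice of the starting vertex at the end of
Section~\ref{sec:escape} is F.~Riesz's rising sun argument. This paper was written
by an AI system.

\section{Preliminaries}

\subsection{Exponential FPP}

A \emph{geodesic} is a path attaining $T(x,y)$. We extend $T$, $f$, colors and
infection times to $\RR^2$ by identifying each point of $v+[-\frac12,\frac12)^2$
with the vertex $v$. Let $\mu(x):=\lim_{k}f(kx)/k$ be the deterministic norm given
by the shape theorem~\cite{CD}, and let $\cB$ be its unit ball. There are $C,c>0$
such that for all $x\in\ZZ^2$ with $\|x\|_1\ge2$ and all $r\ge0$,
\begin{gather}
 |\mathbb E f(x)-\mu(x)|\le C\|x\|_1^{1/2}\log\|x\|_1,\label{eq:alex}\\
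 \PP\big(|f(x)-\mathbb Ef(x)|\ge r\|x\|_1^{1/2}\big)\le Ce^{-cr}.\label{eq:conc}
\end{gather}
The first bound is Alexander's~\cite[Theorem~3.2]{Ale}. The second goes back to
Kesten~\cite{Kes}; see~\cite{DHS} for a stronger form valid for all $r$.

Let $\cE$ be the event that $X_e\le n^{0.01}$ for every edge meeting $n^2\cB$, and
that
\[
 |T(x,y)-\mu(x-y)|\le n^{0.01}\sqrt{1+\mu(x-y)}\qquad\text{for all }x,y\in n^2\cB .
\]
Taking $r=\log^2n$ and a union bound over polynomially many edges and pairs of
vertices gives $\PP(\cE)\to1$. On $\cE$, whenever $\mu(x)\le2n^{1.01}$,
\begin{align}
 f(x)&=\mu(x)+o(n^{0.52}),\label{eq:global}\\
 T(x,y)&=\mu(x-y)+o(K)&&\text{if }\mu(x-y)\le n^{0.56},\label{eq:local}\\
 \mu(x-y)&\le2r&&\text{if }T(x,y)\le r\text{ and }K\le r\le n^{1.01}.\label{eq:speed}
\end{align}
For \eqref{eq:speed}, note that otherwise the geodesic from $x$ to $y$ would pass
through a point at $\mu$-distance $2r$ from $x$, which takes time more than $r$.
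In particular, on $\cE$, the part of an escape path with $\ell\le6n$ stays within
distance $O(n)$ of the origin, and each of its edges has weight $o(K)$.

\subsection{The coupling with exponential FPP}\label{sec:coupling}

When a vertex $u$ is infected, we \emph{read} the weights of its unread edges, in a
fixed order. A healthy neighbor $v$ is then infected by $u$ after time $X_{uv}$
divided by the \emph{speed} of $u$, unless it has been infected in the meantime.
Red vertices have speed $1$. If all blue vertices have speed $\lambda$, then by
lack of memory this is the two-type Richardson model.

We shall also let some blue vertices have a fixed lower speed
$\lambda'\in(1,\lambda]$. In either case, almost surely no two infection attempts
arrive at the same moment. Each vertex thus has a unique \emph{infection path}
from $0$ or $v_0$. We call it a \emph{descendant} of every vertex on this path,
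itself included.

\begin{lem}\label{lem:race}
Suppose that every blue vertex has speed $\lambda$ or $\lambda'$, and let $\tau(x)$
be the time at which $x$ is infected. Then for all $x,y$:
\begin{enumerate}
\item[(a)] $\tau(y)\le\tau(x)+T(x,y)$. In particular $\tau\le f$.
\item[(b)] $x$ is blue if and only if $\tau(x)<f(x)$.
\item[(c)] If $\tau(x)+T(x,y)<f(y)$, then $\tau(y)\le\tau(x)+T(x,y)/\lambda'$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because all speeds are at least $1$.

If $x$ is red, its infection path starts at $0$ and has weight $\tau(x)$, so
$\tau(x)\ge f(x)$. Conversely, suppose that $\tau(x)=f(x)$ and $x\ne0$. Let $u$
precede $x$ on the geodesic from $0$. Then
\[
 \tau(x)\le\tau(u)+X_{ux}/\mathrm{speed}(u)\le f(u)+X_{ux}=f(x).
\]
Equality holds throughout, so $u$ is red and infects $x$. This proves (b).

In (c), each vertex $w$ of the geodesic from $x$ to $y$ satisfies
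\[
 \tau(w)\le\tau(x)+T(x,w)<f(y)-T(w,y)\le f(w).
\]
By (b) the whole geodesic is blue, so its vertices have speed at least $\lambda'$.
\end{proof}

From now on $\tau$ denotes the infection time in the Richardson model itself, for
which the lemma holds with $\lambda'=\lambda$. We call $f-\tau$ the \emph{lead}. By
(b) and induction along the path,
\begin{equation}\label{eq:follow}
 \text{every vertex $z$ of an escape path is blue and has }\tau(z)\le\ell(z).
\end{equation}

\section{Slowing blue down: proof of Proposition~\ref{prop:blue}}\label{sec:MW}

Let $P$ be the Richardson process. On the same weights we define a slowed process
$P'=(W'_t,S'_t)_{t\ge0}$, with infection times $\sigma$. Colors and descendants in
this section refer to $P'$. Put
\[
 \delta:=n^{-0.68},\qquad \lambda':=\lambda/(1+\delta),\qquad
 N:=\lfloor n^{1.32}\rfloor .
\]
A \emph{checkpoint} is a multiple $s$ of $K$ in $[n,5n]$. Let $H_s$ be the infinite
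component of $\ZZ^2\setminus(W'_s\cup S'_s)$. A vertex $u\in S'_s$ is
\emph{$s$-tight} if
\[
 \sigma(u)>s-2K,\qquad f(u)\le s,\qquad
 \text{some descendant of $u$ in $S'_s$ is adjacent to }H_s .
\]
The weights read by time $s$ determine which vertices are $s$-tight. Indeed, by
Lemma~\ref{lem:race}(a), every path from $0$ of weight at most $s$ is fully
infected by then.

A vertex infected during $(s,s+K]$ is declared \emph{slow} if it descends from an
$s$-tight vertex and fewer than $N$ vertices have been declared slow so far. Slow
vertices have speed $\lambda'$, and all other blue vertices have speed $\lambda$.
Let $F:=\{|S_\infty|=\infty\}$ and $F':=\{|S'_\infty|=\infty\}$. The proposition
rests on two lemmas.

\begin{lem}\label{lem:effect}
$F'\cap\cE\subseteq G$.
\end{lem}

\begin{lem}\label{lem:TV}
The laws of $P$ and $P'$ are at total variation distance at most $n^{-0.02}$.
\end{lem}

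\begin{proof}[Proof of Proposition~\ref{prop:blue}]
By \eqref{eq:follow} we have $G\subseteq F$. Hence
\[
 \PP(F\setminus G)=\PP(F)-\PP(G)\le\PP(F)-\PP(F')+\PP(\cE^c)
 \le n^{-0.02}+\PP(\cE^c)\to0.\qedhere
\]
\end{proof}

\subsection{The effect of the slowdown: proof of Lemma~\ref{lem:effect}}

We first check that the cap $N$ plays no role on $\cE$.

\begin{claim}\label{claim:count}
On $\cE$, the number of slow vertices is $O(nK)$, and so it is less than $N$.
\end{claim}

\begin{proof}
Fix a constant $A$ such that $(A+1)/\lambda'\le A-2$ for all large $n$. Let $s$ be
a checkpoint and let $s_0:=s-AK$. The sets $W'_{s_0}$, $S'_{s_0}$ and $H_s$ are
connected and disjoint. For each $s$-tight vertex $u$ we build a connected set
$Z_u\subseteq\{s_0<\sigma\le s\}$ that is adjacent to all three of them and lies
within $T$-distance $\lambda AK$ of $u$. It is the union of two paths containing
$u$.

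For the first, take the infection path from $v_0$ through $u$ to a vertex of $S'_s$
adjacent to $H_s$, and keep the part infected after time $s_0$. This part is
adjacent to $S'_{s_0}$ and to $H_s$, and has weight at most $\lambda AK$.

For the second, let $w$ be the last vertex with $\sigma(w)\le s_0$ on the geodesic
from $0$ to $u$, and keep the part after $w$. Each vertex $y$ of this part has
$s_0<\sigma(y)\le f(y)\le f(u)\le s$, and so $T(y,u)\le AK$. It remains to see that
$w$ is red. If $w$ were blue, then $\sigma(w)+T(w,u)<f(w)+T(w,u)=f(u)$. Since
$T(w,u)\le(A+1)K$ on $\cE$, Lemma~\ref{lem:race}(c) would give
\[
 \sigma(u)\le s_0+(A+1)K/\lambda'\le s-2K,
\]
contrary to tightness.

Suppose that three $s$-tight vertices were at mutual $T$-distances greater than
$2\lambda AK$. Their sets $Z_u$ would be disjoint, and together with $W'_{s_0}$,
$S'_{s_0}$ and $H_s$ they would form a $K_{3,3}$ minor of the planar graph $\ZZ^2$.
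So two $T$-balls of radius $2\lambda AK$ cover all the $s$-tight vertices. A slow
vertex infected during $(s,s+K]$ is within $T$-distance $3\lambda K$ of an
$s$-tight vertex. By \eqref{eq:speed} there are $O(K^2)$ such vertices, and there
are $O(n/K)$ checkpoints.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:effect}]
On $F'$, K\"onig's lemma gives an infinite infection path $\gamma$ from $v_0$ in
$P'$. Along $\gamma$, the difference $\sigma-\ell$ starts at $0$. Over an edge
leaving a slow vertex it grows by $\delta/(1+\delta)$ times the increment of
$\sigma$, and over any other edge it does not change. Thus $\ell\le\sigma<f$ on
$\gamma$, and $\gamma$ is an escape path.

To a close call $z$ assign the first checkpoint $s\ge f(z)$. Then
\begin{equation}\label{eq:assign}
 s-2K<\ell(z)\le\sigma(z)<f(z)\le s.
\end{equation}
The last vertex of $\gamma$ in $S'_s$ is adjacent to $H_s$, so $z$ is $s$-tight. By
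Claim~\ref{claim:count}, all vertices of $\gamma$ infected during $(s,s+K]$ are
slow. The edges of $\gamma$ leaving them take total time at least $K-o(K)$, and so
they add at least $\delta K/2$ to $\sigma-\ell$.

Let $J$ be the set of assigned checkpoints, which we may assume is nonempty. Let
$z^*$ be a close call assigned to $\max J$. By \eqref{eq:assign}, for each $s\in J$
with $s\le\max J-3K$, the edges just described come before $z^*$. Therefore
\[
 (|J|-3)\,\delta K/2\le\sigma(z^*)-\ell(z^*)<f(z^*)-\ell(z^*)\le K .
\]
By \eqref{eq:assign} again, the times of the close calls are covered by
$2|J|\le6+4/\delta\le n^{0.69}$ intervals of length $K$.
\end{proof}

\subsection{The cost of the slowdown: proof of Lemma~\ref{lem:TV}}

\begin{proof}[Proof of Lemma~\ref{lem:TV}]
List the weights in the order in which $P'$ reads them, and multiply by $1+\delta$
those read at slow vertices. Call the resulting sequence $Y_1,Y_2,\dots$. The
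process $P$ is a deterministic function of the sequence of weights that it reads,
which is i.i.d.\ $\exp(1)$. The process $P'$ is the same function of $Y$.

Given $Y_1,\dots,Y_{i-1}$, the variable $Y_i$ is exponential with mean $1$ or
$1+\delta$, and the second case occurs for at most $4N$ indices. The relative
entropy of the second law with respect to the first is
$\delta-\log(1+\delta)\le\delta^2/2$. By the chain rule, the relative entropy of
$Y$ with respect to an i.i.d.\ $\exp(1)$ sequence is at most $2N\delta^2$.
Pinsker's inequality now bounds the total variation distance by
$\delta\sqrt N\le n^{-0.02}$.
\end{proof}

\section{Doubling the lead: proof of Proposition~\ref{prop:red}}\label{sec:escape}

This section is deterministic, and we assume throughout that $\cE$ holds.

Given a point $x$ with $n\le\mu(x)\le4n$, choose a linear functional $\rho$ with
$|\rho|\le\mu$ and $\rho(x)=\mu(x)$. Put $\eta:=n^{-0.02}$ and consider the cone of
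almost outward directions
\[
 \mathcal V:=\{v\in\RR^2:\rho(v)\ge(1-\eta)\mu(v)\}.
\]
It is closed and convex, has $x$ in its interior, and contains no line. It is
therefore spanned by two linearly independent vectors $\xi_1,\xi_2$ with
\[
 \mu(\xi_i)=1,\qquad\rho(\xi_i)=1-\eta .
\]

The next lemma takes the place of strict convexity. Roughly, if $f$ gains $2h$
between $y$ and some nearby point $z$ that is at most $2h$ further out, then $f$
gains $h$ over a step of length $h$ from $y$ in one of the directions
$\xi_1,\xi_2$.

\begin{lem}[Two directions]\label{lem:two}
Let $K/3\le h\le n^{0.53}$, and let $y,z\in\RR^2$ satisfy
\[
 \mu(y-x)\le h,\qquad\mu(z-y)\le7\lambda h,\qquad\rho(z-y)\le2(1-\eta)h.
\]
Then there is $y'\in\{y+h\xi_1,\,y+h\xi_2\}$ with
\[
 f(y')\ge\min\{f(y)+h,\ f(z)-h\}-o(h).
\]
\end{lem}

\begin{proof}
Write $z-y=a\xi_1+b\xi_2$. Applying $\rho$ shows that $a+b\le2h$ and $|a+b|=O(h)$.
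By symmetry we may assume that $a\le b$, and we take $y':=y+h\xi_2$.

We first find a direction in $\mathcal V$ along which $f$ decreases at almost unit
rate when we walk back from $y'$. View the geodesic from $0$ to $y'$ as a curve,
and let $w$ be a point on it with $\mu(y'-w)=n^{0.56}$. Then
$T(w,y')=f(y')-f(w)$. Also $\mu(y')\le\rho(y')+4h$, because $\mu(y'-x)\le2h$. So
\eqref{eq:global} and \eqref{eq:local} give
\[
 \mu(y'-w)=\mu(y')-\mu(w)+o(n^{0.52})\le\rho(y'-w)+O(n^{0.53}).
\]
The error is less than $\eta\,\mu(y'-w)=n^{0.54}$, so $y'-w\in\mathcal V$. Hence
$y'-w$ is a positive multiple of some $v=\alpha\xi_1+\beta\xi_2$ with
$\alpha,\beta\ge0$ and $\alpha+\beta=1$. Note that $1-\eta\le\mu(v)\le1$. Let
$u:=h\log n$ and $p:=y'-uv$. The point $p$ lies on the segment $[w,y']$, so by
\eqref{eq:local},
\begin{equation}\label{eq:back}
 f(p)\le f(w)+T(w,p)=f(y')-T(w,y')+T(w,p)=f(y')-u+o(h).
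\end{equation}
Now we walk forward from $p$, either to $z$ or to $y$.

Suppose that $\alpha u\ge|a|$. In $z-p=(a+\alpha u)\xi_1+(b-h+\beta u)\xi_2$ the
first coefficient is nonnegative, so
\[
 \mu(z-p)\le u+a+|b-h|=u+\max\{a+b-h,\ a-b+h\}\le u+h .
\]
By \eqref{eq:back} and \eqref{eq:local}, $f(z)\le f(y')+h+o(h)$.

Suppose instead that $\alpha u<|a|$. The vector $a(\xi_1-\xi_2)=z-y-(a+b)\xi_2$ has
norm $O(h)$, so $v-\xi_2=\alpha(\xi_1-\xi_2)$ has norm $O(h/u)=o(1)$. Hence
\[
 \mu(y-p)=\mu\big((u-h)v+h(v-\xi_2)\big)\le u-h+o(h).
\]
By \eqref{eq:back} and \eqref{eq:local}, $f(y)\le f(y')-h+o(h)$.
\end{proof}

\begin{lem}[Doubling]\label{lem:double}
Let $x$ be a vertex of an escape path $\gamma$, and let $s:=\ell(x)$. Suppose that
$n\le\mu(x)\le4n$, that $f(x)\ge s+K$, and that
\begin{equation}\label{eq:sun}
 (1-\epsilon)\big(\mu(z)-\mu(x)\big)\le\ell(z)-s
 \qquad\text{for all $z\in\gamma$ with }s\le\ell(z)\le s+n/2.
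\end{equation}
Then some point $y$ with $\mu(y)\le5n$ has lead at least $n^{0.52}$.
\end{lem}

\begin{proof}
For $h=K/3,\,2K/3,\,4K/3,\dots$, up to the first value exceeding $n^{0.53}$, we
find a point $y$ with
\begin{equation}\label{eq:ind}
\begin{aligned}
 \mu(y-x)&\le h,&\qquad f(y)&\ge s+(1-4\epsilon)h,\\
 \rho(y-x)&=(1-\eta)h,&\qquad \tau(y)&\le s+(1-9\epsilon)h .
\end{aligned}
\end{equation}
The last of these points has lead at least $5\epsilon n^{0.53}\ge n^{0.52}$, as
required.

For $h=K/3$ take $y:=x+h\xi_1$. Here $T(x,y)=h+o(h)$, and $\tau(x)\le s$ by
\eqref{eq:follow}. So $f(y)\ge s+2h-o(h)>\tau(x)+T(x,y)$, and
Lemma~\ref{lem:race}(c) gives the bound on $\tau(y)$.

Now let $y$ satisfy \eqref{eq:ind} with $h\le n^{0.53}$. The edges of $\gamma$ have
weight $o(K)$ in this range, so there is $z\in\gamma$ with
\[
 \ell(z)=s+(3-6\epsilon)h+o(h).
\]
Then $T(x,z)\le3\lambda h$, so $\mu(z-y)\le7\lambda h$ by \eqref{eq:speed}. By
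\eqref{eq:sun},
\[
 \rho(z-x)\le\mu(z)-\mu(x)\le\frac{3-6\epsilon}{1-\epsilon}\,h+o(h)\le3(1-\eta)h,
\]
so $\rho(z-y)\le2(1-\eta)h$. Since $f(z)>\ell(z)$, Lemma~\ref{lem:two} yields a
point $y'=y+h\xi_i$ with
\[
 f(y')\ge s+(2-6\epsilon)h-o(h)\ge s+(2-8\epsilon)h .
\]
On the other hand, $\tau(y)+T(y,y')\le s+(2-9\epsilon)h+o(h)<f(y')$. By
Lemma~\ref{lem:race}(c), $\tau(y')\le\tau(y)+(1-9\epsilon)h$. Thus $y'$ satisfies
\eqref{eq:ind} with $2h$ in place of $h$.
\end{proof}

\begin{lem}[Encircling]\label{lem:circle}
If a point $y$ with $\mu(y)\le n\log n$ has lead at least $L:=n^{0.52}$, then
$W_\infty$ is finite.
\end{lem}

\begin{proof}
Let $m:=\lceil n^{0.49}\rceil$ and $r_j:=\mu(y)+jL$, so that $r_m\le2n^{1.01}$. The
sum $\sum_{j=1}^mL/r_j\ge\log(r_{m+1}/r_1)$ tends to infinity with $n$, while
$\partial\cB$ has finite length. So for every $\theta\in\partial\cB$ there are
points $\theta_0=y/\mu(y),\theta_1,\dots,\theta_m=\theta$ of $\partial\cB$ with
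$\mu(\theta_j-\theta_{j-1})\le\epsilon L/r_j$. The points $y_j:=r_j\theta_j$
satisfy $y_0=y$ and $\mu(y_j-y_{j-1})\le(1+\epsilon)L$. By \eqref{eq:local} and
\eqref{eq:global},
\[
 T(y_{j-1},y_j)\le(1+2\epsilon)L,\qquad f(y_j)-f(y_{j-1})\ge(1-\epsilon)L .
\]
If $y_{j-1}$ has lead at least $L$, then
$\tau(y_{j-1})+T(y_{j-1},y_j)\le f(y_{j-1})+2\epsilon L<f(y_j)$.
Lemma~\ref{lem:race}(c) then gives
$\tau(y_j)-\tau(y_{j-1})\le(1+2\epsilon)L/\lambda\le(1-\epsilon)L$, so $y_j$ also
has lead at least $L$. It follows that every point $r_m\theta$ of the curve
$r_m\partial\cB$ is blue. No red path from the origin can cross this curve.
\end{proof}

It remains to find a vertex at which the doubling can start.

\begin{proof}[Proof of Proposition~\ref{prop:red}]
Since $\PP(\cE)\to1$, it is enough to derive a contradiction from $\cE$, $G$ and
$|W_\infty|=\infty$. Let $\gamma$ be an escape path as in the definition of $G$, and
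consider only its vertices $z$ with $\ell(z)\le4n$. By \eqref{eq:follow} and
Lemma~\ref{lem:circle}, they satisfy $\ell(z)<f(z)<\ell(z)+n^{0.52}$. So
$\mu(z)=\ell(z)+o(n)$ by \eqref{eq:global}, and
\[
 g(z):=(1-\epsilon)\mu(z)-\ell(z)=-\epsilon\,\ell(z)+o(n).
\]
For $t\in[2n,3n]$, let $x_t$ be the last of these vertices with
$g(x_t)\ge-\epsilon t$. Both $g$ and $\ell$ change by $o(K)$ over each edge, so
\[
 \ell(x_t)=t+o(n)\quad\text{and}\quad g(x_t)=-\epsilon t+o(K).
\]
If $|\ell(x_t)-\ell(x_{t'})|\le K$, then $|g(x_t)-g(x_{t'})|=O(K)$ by
\eqref{eq:speed}, and hence $|t-t'|=O(K)$. The values of $t$ for which $x_t$ is a
close call are therefore covered by intervals of total length
$O(n^{0.69}K)=o(n)$.

Choose $t\in[2n,3n]$ outside these intervals and put $x:=x_t$. Then
$f(x)>\ell(x)+K$ and $n\le\mu(x)\le4n$. Every later vertex $z$ with $\ell(z)\le4n$
has $g(z)<g(x)$, which gives \eqref{eq:sun}. By Lemmas~\ref{lem:double}
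and~\ref{lem:circle}, $W_\infty$ is finite, a contradiction.
\end{proof}

\end{document}
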